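\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{~\mathrm{d}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\wpx}{\mathcal{W}_p(X)}
\newcommand{\dw}{d_{W_p}}

\title[Bi-Lipschitz rigidity of Wasserstein spaces]{Bi-Lipschitz rigidity of Wasserstein spaces over compact doubling spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 54E40; 30L10. Secondary: 46E27; 49Q22.}
\keywords{optimal transport, Wasserstein spaces, bi-Lipschitz maps, quasisymmetric maps, metric entropy, branching spaces}

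\begin{document}

\begin{abstract}
We study bi-Lipschitz maps between $p$-Wasserstein spaces, $p\geq1$, and show that they are subject to rigidity phenomena previously known only for isometries. Over compact connected doubling spaces, every bi-Lipschitz, and even every quasisymmetric, homeomorphism of Wasserstein spaces preserves the cardinality of the support up to a constant factor. Over closed Riemannian $n$-manifolds, and over flat $n$-tori with a given norm, a homeomorphism of distortion $D$ changes this cardinality by a factor of at most $D^n$. In particular, if $D<2^{1/n}$, then Dirac masses are mapped exactly onto Dirac masses, and the underlying spaces are bi-Lipschitz equivalent with distortion at most $D$. The proofs make no use of geodesics. They rest on the fact that the metric entropy of small balls around a measure counts its atoms.
\end{abstract}

\maketitle
\tableofcontents

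\section{Introduction and the main results}

Optimal transport \cite{Villani} turns the probability measures on a metric space $X$ into a metric space $\wpx$, and it is a basic problem to decide how much of $X$ can be read off from $\wpx$. Since the work of Kloeckner \cite{K} on Euclidean spaces, this problem has been studied through isometries. One asks whether $\wpx$ is \emph{isometrically rigid}, that is, whether each of its isometries is the push-forward by an isometry of $X$. Positive answers were given by Bertrand and Kloeckner \cite{BK} in negative curvature and by Santos-Rodr\'iguez \cite{S-R} in positive curvature, and Geh\'er, Titkos and Virosztek \cite{GTV1,GTV2} settled the cases of intervals and Hilbert spaces. Balogh, Kiss, Titkos and Virosztek \cite{BKTV} proved rigidity over the plane and the square with the maximum metric, where geodesics branch, and asked about general normed spaces and $CD(K,N)$ spaces. More recent results cover smooth norms \cite{BSTV} and generic compact spaces \cite{BSTV2}. Lenze \cite{L} solved the problem for $p=2$ over complete Riemannian manifolds, and showed that $\W_2(M)$ determines $M$ up to isometry.

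A central step in most of this work is to recognize the Dirac masses, or a substitute for them, by an exact metric relation, such as equality in a triangle inequality or uniqueness of a geodesic. Such relations are destroyed by an arbitrarily small distortion. At the other extreme, topology remembers nothing. By Keller's theorem \cite{Kel}, $\wpx$ is homeomorphic to the Hilbert cube for every infinite compact $X$, and the Hilbert cube is homogeneous, so a homeomorphism can take a Dirac mass to any measure.

In this paper we consider the maps that lie between these two extremes. The closest earlier result is due to Kloeckner \cite{K2}, who used the covering numbers of the whole space $\W_p(M)$ to show that the dimension of a compact manifold $M$ is a bi-Lipschitz invariant of $\W_p(M)$; see also \cite{BB}. As far as we know, no restriction was known on where a bi-Lipschitz map can send an individual measure.\\

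Let us fix the notation. For a complete separable metric space $(X,d)$ and $p\in[1,\infty)$, the space $\wpx$ consists of the Borel probability measures with finite $p$-th moment, and its metric is
$$\dw(\mu,\nu)=\min_{\pi}\Big(\iint_{X\times X}d(x,y)^p\dd\pi(x,y)\Big)^{1/p},$$
where $\pi$ runs over the couplings of $\mu$ and $\nu$. We write $|\supp\mu|\in\{1,2,\dots,\infty\}$ for the cardinality of the support, and $B(x,\rho)$ for closed balls. Throughout, \emph{connected} spaces are assumed to have more than one point.

We say that $X$ is \emph{doubling with constants $(K,n)$} if, for all $R>0$ and $0<\varepsilon\leq1$, every ball of radius $R$ can be partitioned into at most $K\varepsilon^{-n}$ Borel sets of diameter at most $\varepsilon R$. Compact connected doubling spaces include convex bodies in finite-dimensional normed spaces, compact connected Riemannian and sub-Riemannian manifolds, and compact $CD(K,N)$ spaces of full support with $N<\infty$.

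A map $\Phi$ between metric spaces is \emph{bi-Lipschitz with distortion $D$} if $a\,d(u,v)\leq d(\Phi u,\Phi v)\leq aD\,d(u,v)$ for some $a>0$ and all $u,v$. More generally, given a homeomorphism $\eta$ of $[0,\infty)$, an injective map $\Phi$ is \emph{$\eta$-quasisymmetric} if
$$d(u,v)\leq \tau\, d(u,w)\quad\Longrightarrow\quad d(\Phi u,\Phi v)\leq\eta(\tau)\,d(\Phi u,\Phi w).$$
Quasisymmetric maps are continuous and have quasisymmetric inverses \cite{H}. Our first result holds for all of them.

\begin{theorem}\label{T: main-1}
Let $X$ and $Y$ be compact doubling spaces, let $X$ be connected, and let $p,q\in[1,\infty)$. If $\Phi:\wpx\to\W_q(Y)$ is $\eta$-quasisymmetric, then
$$|\supp\mu|\leq C\,|\supp\Phi(\mu)|\qquad\text{for all }\mu\in\wpx,$$
where $C$ depends only on $p,q,\eta$ and the doubling constants. If moreover $Y$ is connected and $\Phi$ is onto, then the reverse inequality holds as well. In particular, $\Phi$ then maps the finitely supported measures onto the finitely supported measures.
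\end{theorem}

Since finitely supported measures are dense, this has consequences for all measures. Let $e_k(\mu)$ be the Wasserstein distance from $\mu$ to the set of measures supported on at most $k$ points. The upper and lower limits of $\log k/\log(1/e_k(\mu))$ are the \emph{quantization dimensions} of $\mu$ \cite{GL}.

\begin{corollary}\label{C: general}
Let $X$ and $Y$ be compact connected doubling spaces, and let $\Phi:\wpx\to\W_q(Y)$ be a bi-Lipschitz homeomorphism.
\begin{enumerate}
\item[(i)] $\Phi$ preserves the upper and the lower quantization dimension of every measure.
\item[(ii)] If $X$ and $Y$ are convex bodies in finite-dimensional normed spaces, then $\Phi(\mu)$ is singular with respect to the Lebesgue measure if and only if $\mu$ is.
\item[(iii)] Some nonempty open subset of $X$ admits a bi-Lipschitz embedding into $Y^k\times\R^N$ for suitable $k$ and $N$.
\end{enumerate}
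\end{corollary}

Part (ii) applies to the square of \cite{BKTV}. Part (iii) shows that the bi-Lipschitz class of $\wpx$ detects more than the dimension. Indeed, no open subset of the Heisenberg group embeds into a Euclidean space \cite{P,Sem}. Hence the Wasserstein spaces over a compact quotient of the Heisenberg group and over a closed Riemannian $4$-manifold are never bi-Lipschitz equivalent, although both base spaces have Hausdorff dimension $4$.

If the underlying space looks the same at each of its points, then the constant in Theorem \ref{T: main-1} can be made explicit.

\begin{definition}
A \emph{model of exponent $n$} is a complete metric space $G$, doubling with constants $(K,n)$ for some $K$, together with a point $o\in G$, such that for every $\rho>0$ some bijection of $G$ fixes $o$ and multiplies all distances by $\rho$. A compact connected space $X$ is \emph{modelled on $G$} if for every $x\in X$ and $\kappa>1$ there is a bijection $\psi$ from a neighbourhood of $x$ onto a neighbourhood of $o$ such that $\psi(x)=o$ and both $\psi$ and $\psi^{-1}$ are $\kappa$-Lipschitz.
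\end{definition}

Such an $X$ is doubling, by compactness. Closed connected Riemannian $n$-manifolds are modelled on $\R^n$. Flat $n$-tori with an arbitrary norm, for instance the maximum norm, are modelled on that normed space. Compact quotients of a Carnot group by a lattice are modelled on the group, and then $n$ is the homogeneous dimension.

\begin{theorem}\label{T: main-2}
Let $X$ and $Y$ be modelled on the same model of exponent $n$, let $p\in[1,\infty)$, and let $\Phi:\wpx\to\W_p(Y)$ be a bi-Lipschitz homeomorphism with distortion $D$. Then
\begin{equation}\label{eq:sharp}
D^{-n}\,|\supp\mu|\leq|\supp\Phi(\mu)|\leq D^{n}\,|\supp\mu|\qquad\text{for all }\mu\in\wpx.
\end{equation}
If $D<2^{1/n}$, then there is a bi-Lipschitz homeomorphism $\varphi:X\to Y$ with distortion $D$ such that
$$\Phi(\delta_x)=\delta_{\varphi(x)}\qquad\text{for all }x\in X.$$
The last statement remains true for two different models, provided that $D<2^{1/(2n)}$, where $n$ is the smaller of their exponents.
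\end{theorem}

Thus a map that preserves distances only approximately preserves the set of Dirac masses exactly. Let $\Delta(X,Y)$ denote the infimum of the distortions of bi-Lipschitz homeomorphisms $X\to Y$. Pushing forward does not increase distortion, so for spaces with the same model Theorem \ref{T: main-2} gives
$$\Delta\big(\wpx,\W_p(Y)\big)=\Delta(X,Y)\qquad\text{whenever either side is less than }2^{1/n}.$$
This is an analogue of the Amir--Cambern theorem \cite{A,C} for spaces of continuous functions. For closed manifolds it extends Lenze's determination theorem from isometries to small distortion, and from $p=2$ to all $p\geq1$. Combined with Shikata's theorem \cite{Sh}, it shows that closed Riemannian $n$-manifolds are diffeomorphic as soon as their Wasserstein spaces are bi-Lipschitz equivalent with distortion below some $D_n>1$.\\

The idea behind both theorems is the following. A measure at distance $r$ from $\delta_x$ can carry mass of order $(r/\rho)^p$ at distance $\rho$ from $x$, for any $\rho$ between $r$ and $1$. These $\log(1/r)$ scales are essentially independent, and each atom of a measure has its own copy of them. So the metric entropy of the ball of radius $r$ around $\mu$ grows like $|\supp\mu|\cdot\log(1/r)$. We prove this in Section \ref{s: entropy}, using a version of the entropy that is additive over the atoms. In Section \ref{s: main} we deduce the results stated above.

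\section{Local entropy counts atoms}\label{s: entropy}

For $\mu\in\wpx$, $r>0$ and $0<\varepsilon\leq1$, let $P(\mu,r,\varepsilon)$ be the largest number of measures in the closed ball of radius $r$ around $\mu$ whose mutual distances are at least $\varepsilon r$. The goal of this section is to estimate this quantity.

\begin{proposition}\label{P: entropy}
Let $X$ be a compact doubling space, $p\geq1$, $\mu\in\wpx$, and let $k$ be a positive integer.
\begin{enumerate}
\item[(i)] If $|\supp\mu|\leq k$, then for every $0<\varepsilon\leq1$
$$\limsup_{r\to0}\frac{\log P(\mu,r,\varepsilon)}{\log(1/r)}\leq C_\varepsilon k.$$
\item[(ii)] If $X$ is connected and $|\supp\mu|\geq k$, then
$$\liminf_{r\to0}\frac{\log P(\mu,r,1/24)}{\log(1/r)}\geq ck.$$
\end{enumerate}
Here $c>0$ depends only on $p$ and the doubling constants, and $C_\varepsilon$ depends in addition on $\varepsilon$.
\end{proposition}

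We write $T=\dw^p$ for the transport cost and extend it by homogeneity to pairs of finite measures of equal mass. Adding transport plans shows that $T(\mu_1+\mu_2,\nu_1+\nu_2)\leq T(\mu_1,\nu_1)+T(\mu_2,\nu_2)$.

Packing numbers do not behave exactly under products, and the constant $D^n$ in Theorem \ref{T: main-2} requires a quantity that does. We therefore use a fractional covering number, borrowed from the Lagrangian form of Shannon's rate-distortion theory \cite{Sha,Bl}. The multiplicativity used below is the familiar one of fractional covers \cite{Lo}.

\begin{definition}
Let $\mu\in\mathcal S\subseteq\wpx$ and $s,t\geq0$. An \emph{$(s,t)$-code} for $(\mathcal S,\mu)$ is a finitely supported function $w:\wpx\to[0,\infty)$ such that
\begin{equation}\label{eq:code}
\sum_{\sigma}w(\sigma)\,e^{-sT(\nu,\sigma)}\geq e^{-tT(\mu,\nu)}\qquad\text{for all }\nu\in\mathcal S.
\end{equation}
The measures $\sigma$ with $w(\sigma)>0$ are its \emph{codewords}, and $|w|=\sum_\sigma w(\sigma)$ is its \emph{weight}. We denote the infimum of $|w|$ over all $(s,t)$-codes by
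\begin{itemize}
\item[$\bullet$] $Z_\mu(s,t)$, if $X$ is compact and $\mathcal S=\wpx$;
\item[$\bullet$] $Z_{x,\rho}(s,t)$, if $\mu=\delta_x$ and $\mathcal S$ consists of the measures supported in $B(x,\rho)$.
\end{itemize}
\end{definition}

These numbers lie in $[1,\infty)$, are nondecreasing in $s$, and are nonincreasing in $t$. In the definition of $Z_{x,\rho}$ we may assume that \emph{all codewords are supported in $B(x,3\rho)$}. Indeed, moving the mass of a codeword from outside this ball to $x$ brings it closer to every point of $B(x,\rho)$.

The first lemma says that different atoms contribute independently.

\begin{lemma}\label{L: product}
Let $X$ be compact and $\mu=\sum_{i=1}^km_i\delta_{x_i}$, with distinct points $x_i$ and $m_i>0$. Let $0<\rho_i\leq\rho$, where $9\rho\leq d(x_i,x_j)$ for all $i\neq j$. Then
$$\prod_{i=1}^kZ_{x_i,\rho_i}(m_is,m_it)\leq Z_\mu(s,t)\leq\prod_{i=1}^kZ_{\delta_{x_i}}(m_is,m_it).$$
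\end{lemma}

\begin{proof}
An optimal plan from $\mu$ to $\nu$ gives a decomposition $\nu=\sum m_i\nu_i$ with $T(\mu,\nu)=\sum m_iT(\delta_{x_i},\nu_i)$. Moreover, $T(\nu,\sum m_i\sigma_i)\leq\sum m_iT(\nu_i,\sigma_i)$ for all $\sigma_i$. So if $w_i$ is an $(m_is,m_it)$-code for $\delta_{x_i}$, then the codewords $\sum m_i\sigma_i$ with weights $\prod w_i(\sigma_i)$ form an $(s,t)$-code for $\mu$. This proves the upper bound.

For the lower bound, let $B_i=B(x_i,\rho_i)$ and $U_i=B(x_i,3\rho_i)$. Given $\sigma\in\wpx$, put $\theta_i=\min\{1,m_i/\sigma(U_i)\}$, with $\theta_i=1$ if $\sigma(U_i)=0$, and define probability measures $\sigma_i$ by
$$m_i\sigma_i=\theta_i\,\sigma|_{U_i}+\big(m_i-\theta_i\sigma(U_i)\big)\delta_{x_i}.$$
We claim that whenever $\nu=\sum m_i\nu_i$ with probability measures $\nu_i$ supported in $B_i$,
\begin{equation}\label{eq:split}
\sum_{i=1}^km_iT(\nu_i,\sigma_i)\leq T(\nu,\sigma).
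\end{equation}
Let $\pi$ be an optimal plan from $\nu$ to $\sigma$, and let $\pi_i$ be its restriction to $B_i\times U_i$. Let $a_i$ be the mass that $\pi$ sends from $B_i$ to the complement of $U_i$, and $b_i$ the mass that it sends to $U_i$ from the other balls $B_j$. To transport $m_i\nu_i$ to $m_i\sigma_i$, we first use $\theta_i\pi_i$. What remains of the target is a measure on $U_i$ of mass at most $b_i$ and an atom at $x_i$ of mass at most $a_i$. Hence
$$m_iT(\nu_i,\sigma_i)\leq\iint d^p\dd\pi_i+(4\rho)^pb_i+\rho_i^p\,a_i.$$
Mass that leaves $B_i$ for another $U_j$ is counted in $a_i$ and in $b_j$, and it travels at least $5\rho$. Mass that leaves $B_i$ and ends outside all the $U_j$ is counted only in $a_i$, and it travels at least $2\rho_i$. Since $(5\rho)^p\geq(4\rho)^p+\rho^p$, summing over $i$ gives \eqref{eq:split}.

Now let $w$ be an $(s,t)$-code for $\mu$. By \eqref{eq:split} and the inequality $T(\mu,\nu)\leq\sum m_iT(\delta_{x_i},\nu_i)$, for all $\nu_1,\dots,\nu_k$ as above we have
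\begin{equation}\label{eq:multi}
\sum_\sigma w(\sigma)\prod_{i=1}^ke^{-m_isT(\nu_i,\sigma_i)+m_itT(\delta_{x_i},\nu_i)}\geq1.
\end{equation}
Fix $\nu_2,\dots,\nu_k$, and give $\sigma_1$ the weight $w(\sigma)$ times the product of the factors with $i\geq2$. By \eqref{eq:multi}, this is a code in the definition of $Z_1:=Z_{x_1,\rho_1}(m_1s,m_1t)$, so its weight is at least $Z_1$. In other words, $w/Z_1$ satisfies \eqref{eq:multi} with the first factor omitted. Repeating this $k$ times proves the lower bound.
\end{proof}

The next lemma bounds the contribution of each scale around a single atom.

\begin{lemma}\label{L: scales}
Let $X$ be complete and doubling with constants $(K,n)$. For $x\in X$, $0<r\leq R$, $t>0$ and $\lambda\geq1$,
$$\log Z_{x,R}(\lambda t,t)\leq C\lambda^{n/p}\log(2\lambda)\Big(1+\log\frac Rr\Big)+\sup_{0\leq t'\leq t}\log Z_{x,r}(\lambda t',t'),$$
where $C=C(K,n,p)$. Consequently, for all $R>0$,
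\begin{equation}\label{eq:growth}
\log Z_{x,R}(\lambda t,t)\leq C\lambda^{n/p}\log(2\lambda)\,\log(e+\lambda tR^p).
\end{equation}
\end{lemma}

\begin{proof}
Put $s=\lambda t$ and $\varepsilon=(2\lambda)^{-1/p}$. We divide $B(x,R)\setminus B(x,r)$ into dyadic annuli and use the doubling property in each of them. This gives a partition into Borel cells $A_1,\dots,A_N$, points $z_l\in A_l$ and numbers $\rho_l\geq r$ such that
$$\rho_l\leq d(x,\cdot)\leq2\rho_l\ \text{ on }A_l,\qquad\diam A_l\leq\varepsilon\rho_l,\qquad N\leq C\lambda^{n/p}\big(1+\log(R/r)\big).$$
In the cell $A_l$ we measure mass in units of $u_l=1/(s\rho_l^p)$. For a vector $j=(j_1,\dots,j_N)$ of nonnegative integers with $m_j:=1-\sum j_lu_l\geq0$, let
$$|j|=\sum_lj_l\qquad\text{and}\qquad\xi_j=\sum_lj_lu_l\delta_{z_l}.$$
Choose an $(m_js,m_jt)$-code $w_j$ in the definition of $Z_{x,r}$, with codewords supported in $B(x,3r)$. We form a new code by giving $\xi_j+m_j\sigma$ the weight
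$$\exp\Big(5^pN-\frac{|j|}{2\lambda}\Big)\,w_j(\sigma).$$

To check \eqref{eq:code}, let $\nu$ be supported in $B(x,R)$, and take $j_l=\lfloor\nu(A_l)/u_l\rfloor$. Write $\nu=\nu|_{B(x,r)}+\nu^\flat+\nu^\sharp$, where $\nu^\flat$ and $\nu^\sharp$ are nonnegative measures on the cells with $\nu^\flat(A_l)=j_lu_l$ and $\nu^\sharp(A_l)\leq u_l$. Let $\nu_0$ be a probability measure on $B(x,r)$ with
$$m_j\nu_0=\nu|_{B(x,r)}+\nu^\sharp(X)\,\delta_x,$$
and put $I=\int d(x,\cdot)^p\dd\nu^\flat$. Then
\begin{equation}\label{eq:I}
I\geq|j|/s\qquad\text{and}\qquad T(\delta_x,\nu)\geq I+m_jT(\delta_x,\nu_0).
\end{equation}
Let $\sigma$ be a codeword of $w_j$. Moving $\nu^\flat$ to $\xi_j$ within the cells costs at most $\varepsilon^pI$. For the rest of $\nu$, take an optimal plan from $m_j\nu_0$ to $m_j\sigma$ and let the mass $\nu^\sharp(X)\delta_x$ start from $\nu^\sharp$ instead. This adds at most $\sum_lu_l(5\rho_l)^p=5^pN/s$ to the cost. Since $s\varepsilon^p=t/2$, we obtain
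$$sT(\nu,\xi_j+m_j\sigma)\leq\tfrac12tI+5^pN+m_jsT(\nu_0,\sigma).$$
By \eqref{eq:I} we have $|j|/(2\lambda)\leq tI/2$. So the codewords with this value of $j$ contribute at least
$$e^{-tI}\sum_\sigma w_j(\sigma)e^{-m_jsT(\nu_0,\sigma)}\geq e^{-tI-m_jtT(\delta_x,\nu_0)}\geq e^{-tT(\delta_x,\nu)}$$
to the left-hand side of \eqref{eq:code}, as required. The weight of the new code is at most
$$e^{5^pN}\big(1-e^{-1/(2\lambda)}\big)^{-N}\max_j|w_j|\leq\big(e^{5^p}(1+2\lambda)\big)^N\max_j|w_j|,$$
which proves the first statement.

If $r\leq s^{-1/p}$, then the single codeword $\delta_x$ with weight $e$ shows that $Z_{x,r}(\lambda t',t')\leq e$ for all $t'\leq t$. Taking $r=\min\{R,s^{-1/p}\}$ gives \eqref{eq:growth}.
\end{proof}

Codes control packings in the following way.

\begin{lemma}\label{L: packing}
Let $X$ be compact and $1\leq N\leq P(\mu,r,\varepsilon)$ an integer. Then
$$Ne^{-tr^p}\leq Z_\mu(s,t)\big(1+Ne^{-s(\varepsilon r/2)^p}\big).$$
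\end{lemma}

\begin{proof}
Sum \eqref{eq:code} over $N$ measures of a packing. Each codeword is at distance less than $\varepsilon r/2$ from at most one of them.
\end{proof}

We are now ready to prove the proposition.

\begin{proof}[Proof of Proposition \ref{P: entropy}]
(i) Let $\Lambda=\log(1/r)$, $\lambda=4(2/\varepsilon)^p$ and $t=Ak\Lambda r^{-p}$, where $A\geq1$ is a constant to be chosen. By Lemma \ref{L: product} and \eqref{eq:growth} with $R=\diam X$, for all sufficiently small $r$,
$$\log Z_\mu(\lambda t,t)\leq Ck\lambda^{n/p}\log(2\lambda)\,(p+1)\Lambda.$$
We choose $A$, depending only on $K,n,p,\varepsilon$, so that this is at most $Ak\Lambda=tr^p$. As $\lambda t(\varepsilon r/2)^p=4tr^p$, Lemma \ref{L: packing} gives
$$Ne^{-tr^p}\leq e^{tr^p}+Ne^{-3tr^p}\qquad\text{for }N=P(\mu,r,\varepsilon).$$
Hence $N\leq2e^{2Ak\Lambda}$ once $tr^p\geq1$.

(ii) Here $\mu$ is arbitrary, and for $p>1$ its mass may serve as a relay that makes transport cheaper. To avoid this effect we perturb $\mu$ by creating atoms, since an atom can only be assembled by bringing mass to it.

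Take $k$ disjoint closed balls of positive $\mu$-measure. Every closed set of diameter at most $\rho$ is the union of at most $K2^n$ closed sets of diameter at most $\rho/2$. Starting from each of the balls and passing repeatedly to the heaviest piece, we find distinct points $x_1,\dots,x_k$ and a constant $c_\mu>0$ such that
\begin{equation}\label{eq:mass}
\mu(B(x_i,\rho))\geq c_\mu\rho^\alpha\qquad(0<\rho\leq1),\qquad\text{where }\alpha=n+\log_2K.
\end{equation}
Fix $\rho_0>0$ smaller than $1$, $\frac12\diam X$ and all the distances between the points $x_i$. For small $r$, set
$$\rho_j=4^{-j}\rho_0,\qquad J=\Big\lfloor\frac{p\log(1/r)}{2(\alpha+p)\log4}\Big\rfloor,\qquad m=kJ,\qquad\theta=\frac{r^p}{3^pm}.$$
Since $X$ is connected, for $1\leq i\leq k$ and $1\leq j\leq J$ there is a point $z_{ij}$ with $d(x_i,z_{ij})=\rho_j$. Let $V_{ij}$ be the open ball of radius $\rho_j/2$ around $z_{ij}$, and let $F_i=B(x_i,\rho_J/2)$. The sets $V_{ij}$ and $F_i$ are pairwise disjoint.

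For $M\geq0$ define
$$g_{ij}(M)=\min\Big\{\int d(z_{ij},\cdot)^p\dd\sigma+a\Big(\frac{\rho_j}2\Big)^p\ \Big|\ 0\leq\sigma\leq\mu|_{V_{ij}},\ a\geq0,\ \sigma(X)+a=M\Big\}.$$
The minimum is attained by using the mass of $V_{ij}$ in order of increasing distance from $z_{ij}$, and taking $a>0$ only after this mass is exhausted. So $g_{ij}$ is continuous and unbounded, and $g_{ij}(0)=0$. Choose $M_{ij}$ with $g_{ij}(M_{ij})=\theta$, and let $(\sigma_{ij},a_{ij})$ be a minimizer. We have $\rho_J^{\alpha+p}\geq\rho_0^{\alpha+p}r^{p/2}$, so by \eqref{eq:mass}, for all sufficiently small $r$,
$$\sum_{j=1}^Ja_{ij}\leq J\theta\,(2/\rho_J)^p\leq r^p\rho_J^{-p}\leq\mu(F_i).$$
Therefore, for every set $S$ of pairs $(i,j)$,
$$\nu_S=\mu+\sum_{(i,j)\in S}\Big(M_{ij}\delta_{z_{ij}}-\sigma_{ij}-a_{ij}\frac{\mu|_{F_i}}{\mu(F_i)}\Big)$$
is a probability measure. Each point of $F_i$ is within $3\rho_j/2$ of $z_{ij}$. Thus each summand costs at most $3^p\theta$, and $T(\mu,\nu_S)\leq3^pm\theta=r^p$.

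Let $(i,j)\in S\setminus S'$. Then $\nu_S$ has an atom of mass at least $M_{ij}$ at $z_{ij}$, while $\nu_{S'}$ agrees with $\mu$ on $V_{ij}$. In any plan from $\nu_{S'}$ to $\nu_S$, the mass arriving at $z_{ij}$ therefore costs at least $g_{ij}(M_{ij})=\theta$. The points $z_{ij}$ are distinct, so these costs add up. By symmetry in $S$ and $S'$,
$$T(\nu_S,\nu_{S'})\geq\tfrac12\theta\,|S\triangle S'|.$$
By the Gilbert--Varshamov bound, an $m$-element set has at least $e^{m/8}$ subsets whose pairwise symmetric differences have size at least $m/4$. The corresponding measures have mutual distances at least $(\theta m/8)^{1/p}\geq r/24$. Hence $\log P(\mu,r,1/24)\geq kJ/8$, and (ii) follows.
\end{proof}

\section{Proof of the main results}\label{s: main}

\subsection{Quasisymmetric maps}

A quasisymmetric map sends a packing of a ball to a packing of another ball, and it changes the logarithm of the radius by at most a constant factor. This is all we need in addition to Proposition \ref{P: entropy}.

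\begin{proof}[Proof of Theorem \ref{T: main-1}]
We may assume that $k'=|\supp\Phi(\mu)|$ is finite. Let $k\leq|\supp\mu|$ be a positive integer and let $r$ be small. Choose $N=P(\mu,r,1/24)\geq2$ measures $\nu_1,\dots,\nu_N$ within distance $r$ of $\mu$ and at mutual distances at least $r/24$. Put
$$R=\max_id_{W_q}(\Phi(\mu),\Phi(\nu_i)),$$
and suppose that the maximum is attained for $i=1$. By continuity, $R\to0$ as $r\to0$.

For $i\neq j$, both $\dw(\nu_i,\mu)$ and $\dw(\nu_i,\nu_1)$ are at most $48\,\dw(\nu_i,\nu_j)$. The triangle inequality and quasisymmetry give $R\leq2\eta(48)\,d_{W_q}(\Phi(\nu_i),\Phi(\nu_j))$. Hence, with $\varepsilon=1/(2\eta(48))$,
\begin{equation}\label{eq:qs}
P(\mu,r,1/24)\leq P(\Phi(\mu),R,\varepsilon).
\end{equation}

Since $\wpx$ is connected, there are $r_0>0$ and measures $\mu_l$ with $\dw(\mu,\mu_l)=2^{-l}r_0$ for $l\geq0$. The distances $R_l=d_{W_q}(\Phi(\mu),\Phi(\mu_l))$ satisfy $R_l\leq\eta(2)R_{l+1}$. Some $\nu_i$ is at distance at least $r/48$ from $\mu$. If $l$ is the first index with $2^{-l}r_0\leq r/48$, it follows that $\eta(1)R\geq R_l\geq\eta(2)^{-l}R_0$. Thus
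$$\log(1/R)\leq\beta\log(1/r)+O(1)\qquad\text{as }r\to0,\qquad\text{where }\beta=\log_2\eta(2).$$
Now \eqref{eq:qs} and the two parts of Proposition \ref{P: entropy} give $ck\leq\beta C_\varepsilon k'$. This is the first statement. The second one follows by applying it to $\Phi^{-1}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C: general}]
By Theorem \ref{T: main-1} and the bi-Lipschitz property, there is an integer $C$ such that
\begin{equation}\label{eq:ek}
e_{Ck}(\Phi(\mu))\leq Ce_k(\mu)\qquad\text{and}\qquad e_{Ck}(\mu)\leq Ce_k(\Phi(\mu))
\end{equation}
for all $k$ and $\mu$. As $e_k$ is nonincreasing in $k$, this proves (i).

For (ii) we use Zador's theorem \cite[Theorem 6.2]{GL}. For a compactly supported probability measure $\mu$ on an $n$-dimensional normed space, it states that $k^{1/n}e_k(\mu)$ has a finite limit, and that this limit is zero exactly when $\mu$ is singular. Requiring the $k$ points to lie in $X$ changes $e_k$ by a factor of at most $2$. Applying \eqref{eq:ek} to the uniform measures on $X$ and on $Y$, we see that the two bodies have the same dimension $n$. Then \eqref{eq:ek} shows that $k^{1/n}e_k(\mu)\to0$ if and only if $k^{1/n}e_k(\Phi(\mu))\to0$.

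For (iii), choose $x_0\in X$ at which the bounded function $x\mapsto|\supp\Phi(\delta_x)|$ takes its largest value $k$. For $x$ close to $x_0$, the measure $\Phi(\delta_x)$ has mass near each atom of $\Phi(\delta_{x_0})$, so it has exactly $k$ atoms. Thus on a neighbourhood $U$ of $x_0$ we can write $\Phi(\delta_x)=\sum_{i=1}^km_i(x)\delta_{y_i(x)}$, where $m_i\geq c_0$ and the sets $y_i(U)$ are at mutual distances at least $c_0$, for some $c_0>0$. For $x,x'\in U$,
$$d_{W_q}^q(\Phi(\delta_x),\Phi(\delta_{x'}))\asymp\sum_{i=1}^kd(y_i(x),y_i(x'))^q+\sum_{i=1}^k|m_i(x)-m_i(x')|,$$
with constants independent of $x$ and $x'$. For the upper bound, move the mass $\min\{m_i(x),m_i(x')\}$ from $y_i(x)$ to $y_i(x')$, and the rest arbitrarily. For the lower bound, note that in any plan the mass that changes its index is at least $\max_i|m_i(x)-m_i(x')|$ and travels at least $c_0$. If this mass exceeds $c_0/2$, then the cost is bounded below by a constant. Otherwise, mass at least $c_0/2$ goes from $y_i(x)$ to $y_i(x')$ for every $i$. So $U$ embeds into $Y^k\times(\R^k,\|\cdot\|^{1/q})$. If $q>1$, the last factor embeds into some $\R^N$ by Assouad's theorem \cite{H}.
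\end{proof}

\subsection{Spaces with a model}

To obtain the explicit constant, we pass to exact growth rates. For compact $X$, $\mu\in\wpx$ and $\lambda>0$, let
$$h_\mu(\lambda)=\limsup_{t\to\infty}\frac{\log Z_\mu(\lambda t,t)}{\log t}.$$
For a model $G$ of exponent $n$, write $Z^G$ for the quantity $Z_{o,1}$ computed in $G$, and let
$$H(\lambda)=\limsup_{t\to\infty}\frac{\log Z^G(\lambda t,t)}{\log t}.$$
Both functions are nondecreasing, and neither changes if $t$ is multiplied by a constant inside $Z$. By \eqref{eq:growth},
\begin{equation}\label{eq:Hgrowth}
H(\lambda)\leq C\lambda^{n/p}\log(2\lambda)\qquad(\lambda\geq1).
\end{equation}
Under bi-Lipschitz maps, only the variable $\lambda$ is affected.

\begin{lemma}\label{L: covariance}
If $X$ and $Y$ are compact and $\Phi:\wpx\to\W_p(Y)$ is a bi-Lipschitz homeomorphism with distortion $D$, then $h_{\Phi(\mu)}(\lambda)\leq h_\mu(D^p\lambda)$.
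\end{lemma}

\begin{proof}
We have $a^pT(\nu,\sigma)\leq T(\Phi(\nu),\Phi(\sigma))\leq(aD)^pT(\nu,\sigma)$ for some $a>0$. Since $\Phi$ is onto, it maps an $((aD)^ps,a^pt)$-code for $\mu$ to an $(s,t)$-code for $\Phi(\mu)$. Hence $Z_{\Phi(\mu)}(\lambda t,t)\leq Z_\mu(D^p\lambda a^pt,a^pt)$.
\end{proof}

The next proposition says that every atom contributes the same rate, whatever its mass and position.

\begin{proposition}\label{P: rate}
Let $X$ be modelled on $G$, and let $\mu\in\wpx$ have $|\supp\mu|=k<\infty$. Then for all $\lambda\geq1$ and $\gamma>1$,
$$kH(\lambda/\gamma)\leq h_\mu(\lambda)\leq kH(\gamma\lambda).$$
Moreover, $H(\lambda)>0$ for all sufficiently large $\lambda$.
\end{proposition}

\begin{proof}
Let $\kappa=\gamma^{1/(2p)}$ and $x\in X$, and let $\psi$ be a $\kappa$-Lipschitz chart at $x$ as in the definition of a model. Recall that the codewords for a ball may be taken in the ball of triple radius. So for small $\rho$ all the measures involved can be transferred by $\psi$ or $\psi^{-1}$, and we obtain
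$$Z_{o,\rho/\kappa}(\kappa^{-p}s,\kappa^pt)\leq Z_{x,\rho}(s,t)\leq Z_{o,\kappa\rho}(\kappa^ps,\kappa^{-p}t).$$
The dilations of $G$ give $Z_{o,\rho}(s,t)=Z^G(\rho^ps,\rho^pt)$. Therefore, for all sufficiently small $\rho$ and all $s,t\geq0$,
\begin{equation}\label{eq:chart}
Z^G(\gamma^{-1}\rho^ps,\rho^pt)\leq Z_{x,\rho}(s,t)\leq Z^G(\gamma\rho^ps,\rho^pt).
\end{equation}

Let $\mu=\sum_{i=1}^km_i\delta_{x_i}$. Choose a small $\tau>0$ and define $\rho_i$ by $m_i\rho_i^p=\tau$. By Lemma \ref{L: product} and \eqref{eq:chart},
$$Z_\mu(\lambda t,t)\geq\prod_{i=1}^kZ_{x_i,\rho_i}(m_i\lambda t,m_it)\geq Z^G(\gamma^{-1}\lambda\tau t,\tau t)^k,$$
which gives the lower bound.

For the upper bound, fix $x$ and a small $\rho$. Lemma \ref{L: scales} with $r=\rho$ and $R=\diam X$, together with \eqref{eq:chart}, gives
$$\log Z_{\delta_x}(\lambda t,t)\leq O(1)+\sup_{0\leq t'\leq\rho^pt}\log Z^G(\gamma\lambda t',t')\qquad\text{as }t\to\infty.$$
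The function under the supremum is bounded on bounded intervals, so $h_{\delta_x}(\lambda)\leq H(\gamma\lambda)$. By Lemma \ref{L: product}, $h_\mu(\lambda)\leq\sum_ih_{\delta_{x_i}}(\lambda)\leq kH(\gamma\lambda)$.

It remains to prove positivity. By Proposition \ref{P: entropy}(ii) there is $c'>0$ such that $P(\delta_x,r,1/24)\geq N:=\lceil r^{-2c'}\rceil$ for all small $r$. Apply Lemma \ref{L: packing} with
$$t=c'r^{-p}\log(1/r),\qquad s=\lambda_0t,\qquad\lambda_0=2\cdot48^p.$$
Then $e^{-tr^p}=r^{c'}$ and $Ne^{-s(r/48)^p}=Nr^{2c'}\leq2$, so $Z_{\delta_x}(\lambda_0t,t)\geq\frac13r^{-c'}$. Since $\log t\sim p\log(1/r)$, we get $h_{\delta_x}(\lambda_0)\geq c'/p$. By the upper bound, $H(2\lambda_0)>0$.
\end{proof}

We do not need to know the function $H$. Its polynomial growth is enough.

\begin{proof}[Proof of Theorem \ref{T: main-2}]
We first observe that for $b>0$ and $\theta>1$,
\begin{equation}\label{eq:iterate}
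b\,H(\lambda)\leq H(\theta\lambda)\ \text{ for all }\lambda\geq1\qquad\Longrightarrow\qquad b\leq\theta^{n/p}.
\end{equation}
Indeed, choose $\lambda\geq1$ with $H(\lambda)>0$. Iteration and \eqref{eq:Hgrowth} give
$$b^jH(\lambda)\leq H(\theta^j\lambda)\leq C(\theta^j\lambda)^{n/p}\log(2\theta^j\lambda),$$
and we take $j$-th roots and let $j\to\infty$.

Let $k=|\supp\mu|$ and $k'=|\supp\Phi(\mu)|$. By Theorem \ref{T: main-1}, these numbers are both finite or both infinite, and we may assume that they are finite. For $\gamma>1$ and $\lambda\geq1$, Proposition \ref{P: rate} and Lemma \ref{L: covariance} give
\begin{equation}\label{eq:chain}
k'H(\lambda)\leq h_{\Phi(\mu)}(\gamma\lambda)\leq h_\mu(D^p\gamma\lambda)\leq kH(D^p\gamma^2\lambda).
\end{equation}
By \eqref{eq:iterate}, $k'/k\leq(D^p\gamma^2)^{n/p}$. Letting $\gamma\to1$ we obtain $k'\leq D^nk$. The same argument for $\Phi^{-1}$ completes the proof of \eqref{eq:sharp}.

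If $D^n<2$, then \eqref{eq:sharp} shows that both $\Phi$ and $\Phi^{-1}$ map Dirac masses to Dirac masses. So $\Phi(\delta_x)=\delta_{\varphi(x)}$ for a bijection $\varphi:X\to Y$. As $\dw(\delta_x,\delta_{x'})=d(x,x')$, this bijection has distortion $D$.

Finally, suppose that $X$ and $Y$ have models with rates $H_X$ and $H_Y$. Take any $x\in X$ and $y\in Y$, and let $k=|\supp\Phi(\delta_x)|$ and $l=|\supp\Phi^{-1}(\delta_y)|$. As in \eqref{eq:chain}, for every $\theta>D^p$ and $\lambda\geq1$ we have
$$kH_Y(\lambda)\leq H_X(\theta\lambda)\qquad\text{and}\qquad lH_X(\lambda)\leq H_Y(\theta\lambda).$$
Combining these in either order gives $kl\,H(\lambda)\leq H(\theta^2\lambda)$ for both $H=H_X$ and $H=H_Y$. By \eqref{eq:iterate}, $kl\leq D^{2n}$, where $n$ is the smaller exponent. If $D^{2n}<2$, then $k=l=1$, and we conclude as before.
\end{proof}

\section{Final remarks and open questions}

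Unlike in the isometric theory, the conclusion of Theorem \ref{T: main-2} cannot be improved to $\Phi=\varphi_\#$. Let $(f_a)_{a\in\R}$ be the flow of a nonzero smooth vector field on a closed Riemannian manifold, and put $\Phi(\mu)=(f_{\tau e_1(\mu)})_\#\mu$. The function $e_1$ is bounded and $1$-Lipschitz, so the distortion of $\Phi$ tends to $1$ as $\tau\to0$. For small $\tau$ the map $\Phi$ is onto, by the contraction principle. It fixes every Dirac mass, but it is not the identity.

Some homogeneity of the base is also needed in Theorem \ref{T: main-2}. The flip of $\W_1([0,1])$ found in \cite{GTV1} is an isometry that sends Dirac masses at interior points to measures supported on the two endpoints. This agrees with our way of counting, since an atom at an endpoint sees only half of a line. The square of \cite{BKTV} is covered by Theorem \ref{T: main-1} and Corollary \ref{C: general}, but not by Theorem \ref{T: main-2}.\\

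Two main questions remain open. The first is whether the restriction $D<2^{1/n}$ is needed. We do not know whether every bi-Lipschitz homeomorphism between Wasserstein spaces over closed manifolds preserves the Dirac masses, or whether $\W_p(M)$ determines $M$ up to bi-Lipschitz equivalence. Our argument does not decide this, because a factor $k$ in the rate $H$ can be offset by rescaling $\lambda$. The second question concerns noncompact spaces. Balls in $\W_p(\R^n)$ have infinite entropy, since small masses can be sent arbitrarily far away, so our method says nothing about them. It would be interesting to know whether bi-Lipschitz homeomorphisms of $\W_p(\R^n)$ preserve the class of finitely supported measures.

\end{document}
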